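\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\lap}{\lessapprox}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1} #2.\par\noindent}

\title{Blow up for the equivariant energy critical Schr\"odinger map\\
through a Volterra equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Merle, Rapha\"el and Rodnianski that the
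Schr\"odinger map $\pa_tu=u\wedge\Delta u$ has smooth $1$-equivariant solutions,
starting arbitrarily close to the ground state, which concentrate one bubble in
finite time at the scale $\la(t)=\kappa(T-t)|\log(T-t)|^{-2}(1+o(1))$. The proof
uses no approximate profile, no orthogonality condition and no Lyapunov functional.
A single, non sharp, $L^2$ bound in the Hasimoto gauge reduces the dynamics to a
scalar Volterra equation, which gives the rate.

\smallskip\noindent{\bf R\'esum\'e.}
On donne une preuve courte du th\'eor\`eme d'explosion de Merle, Rapha\"el et
Rodnianski pour les applications de Schr\"odinger \'equivariantes de degr\'e un.
\end{abstract}

\section*{Version fran\c caise abr\'eg\'ee}

Dans la jauge de Hasimoto, le d\'efaut d'harmonicit\'e v\'erifie une \'equation de
Schr\"odinger radiale \`a potentiel r\'eel. La bulle y agit comme une source presque
ponctuelle, dont l'intensit\'e est la vitesse d'un param\`etre complexe $p$ de module
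$\la$. La formule de Duhamel \`a l'origine fournit une \'equation de Volterra, d'o\`u
l'on tire que $|\log\la|^2\dot p$ est presque constant. Un argument de tir conduit
alors $p$ en z\'ero, ce qui d\'emontre le Th\'eor\`eme~\ref{main}.

\section{Setting of the problem and main result}

We study the Schr\"odinger map flow
\begin{equation}\label{SM}
\pa_tu=u\wedge\Delta u,\qquad u|_{t=0}=u_0,\qquad u(t,\cdot):\R^2\to\Sp .
\end{equation}
It conserves the energy $\int|\nabla u|^2$, which is invariant under the scaling
$u(\la^2t,\la x)$. A map is $k$-equivariant if $u=e^{k\theta R}v(r)$ in polar
coordinates, where $Rv=e_3\wedge v$. We take $k=1$, and the ground state is then
$$Q(x)=e^{\theta R}\Big(\frac{2r}{1+r^2},\,0,\,\frac{1-r^2}{1+r^2}\Big).$$

Solutions of small energy are global \cite{CSU,BIKT}. Equivariant solutions near the
ground state are global for $k\ge3$ \cite{GKT,GNT} and for $k=2$ \cite{BPT}. For
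$k=1$, Bejenaru and Tataru \cite{BT} showed that $Q$ is unstable in $\dot H^1$. Finite
time blow up was announced by Merle, Rapha\"el and Rodnianski in \cite{MRR1} and proved
in \cite{MRR2}. Other rates were obtained by Perelman \cite{P}, and by Jendrej, Xu,
Yuan and Zhao \cite{JXYZ}, whose result contains that of \cite{MRR1}. We give a new
proof of the main theorem of \cite{MRR1}.

\begin{theorem}[Blow up for $k=1$]\label{main}
There are smooth $1$-equivariant maps $u_0$ of degree one, constant outside a compact
set and arbitrarily close to $Q$ in $\dot H^1$, for which the solution of \eqref{SM}
blows up at a finite time $T$. Moreover, for some $\Theta^*\in\R$, $u^*\in\dot H^1$
and $\kappa>0$, as $t\to T$,
$$u(t)-e^{\Theta^*R}Q\Big(\frac{\cdot}{\la(t)}\Big)\to u^*\ \text{ in }\dot H^1,
\qquad \la(t)=\kappa\,\frac{T-t}{|\log(T-t)|^2}\,(1+o(1)).$$
\end{theorem}

The data depend on a small number $\la_0$, on a small function $\varphi$, and on one
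angle which is adjusted to $(\la_0,\varphi)$. The set of data thus has codimension
one in the same weak sense as in \cite{MRR2}. The further property $\Delta u^*\in L^2$
obtained in \cite{MRR2} is not part of the theorem of \cite{MRR1}, and we do not
discuss it.

The proofs in \cite{MRR2,JXYZ} construct a multi-parameter approximate solution and
impose at least four orthogonality conditions. They then bound the remainder in
$\dot H^4$ or higher, with the exact power of the logarithm, using a mixed
energy/Morawetz functional for a quasilinear system. None of this is needed here. Apart
from textbook facts, we quote only the local theory for smooth data and Kato's
smoothing theorem.

Several ingredients come from earlier work. The gauge is that of Chang, Shatah and
Uhlenbeck \cite{CSU}, in the form given by Gustafson, Kang and Tsai \cite{GKT}.
Reading the modulation parameters from point values goes back to \cite{BT}. Kim, Kwon
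and Oh \cite{KKO} used a hierarchy of covariant derivatives to construct blow up for
the Chern--Simons--Schr\"odinger equation. The multiplier in Lemma~\ref{smooth} is due
to Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}; see also \cite{GKT}.
Finally, a nonlocal equation for a complex scale parameter is central to the parabolic
gluing constructions of D\'avila, del Pino and Wei \cite{DPW} and of Wei, Zhang and
Zhou \cite{WZZ}; see \cite{BHK} for the formal asymptotics. Our contribution is to
derive such an equation for the undamped flow from one crude a priori bound.

\section{Strategy of the proof}

\step{1}{The gauge}
The defect $q$ in the Bogomol'nyi equation solves $iq_t+\Delta q=Uq$ with $U$ real. We
encode the scale and phase of the bubble in a complex number $p$ with $|p|=\la$, and
introduce a quantity $\beta\approx\dot p$. Given an $L^2$ bound on $z=D_tq$, first
order equations in $r$ show that $q\approx2i\beta\log(r/\la)$ just outside the bubble
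(Sections 3 and 4).

\step{2}{Control of the radiation}
Local smoothing gives $\|z\|_{L^2}\le\la^{-3/5}$. This bound is far from sharp, so
all logarithms can be ignored in its proof (Section 5).

\step{3}{The law}
The term $Uq$ is essentially a point source of strength $\beta$. Duhamel's formula at
the origin then gives, roughly,
$\int^{t-\la^2}\beta(s)(t-s)^{-1}ds\approx\mathrm{const}$. We deduce that
$|\log\la|^2\beta$ is almost constant and converges (Section 6).

\step{4}{Shooting}
The point $p$ therefore moves almost along a straight line. We choose its starting
point so that it reaches the origin (Section 7).

\medskip\noindent{\bf Notation.}
Norms of radial functions are taken for the measure $r\,dr$, $\|\cdot\|$ is the $L^2$
norm, and $f'=\pa_rf$. Given $\la>0$, set
$$\psi=\frac{2\la r}{\la^2+r^2},\quad Z=\frac{\la^2-r^2}{\la^2+r^2},\quad
\rho=\frac{2\la}{r\sqrt{\la^2+r^2}},\quad
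J=\Big(1+\frac{\la^2}{r^2}\Big)\log\Big(1+\frac{r^2}{\la^2}\Big)-1 .$$
Then $\psi\le r\rho\le2$, the function $r\rho$ decreases, and $r\psi$ increases. Also
$J=O(r^2/\la^2)$, $J=\log(1+r^2/\la^2)+O(1)$, and
\begin{equation}\label{id}
\begin{gathered}
\rho^2=\frac{2(1+Z)}{r^2},\qquad r\psi'=Z\psi,\qquad rZ'=-\psi^2,\\
(r\psi J)'=\frac{r\psi^2}{\la},\qquad \Delta J=\rho^2J,\qquad
\int_0^\infty\rho^2J\,r\,dr=2 .
\end{gathered}
\end{equation}
By Hardy's inequality and Cauchy--Schwarz,
\begin{equation}\label{hardy}
\T f(r):=\frac1{r^2}\int_0^r|f|\,s\,ds+\int_r^\infty|f|\,\frac{ds}s
\qquad\text{satisfies}\qquad \|\T f\|+\|r\T f\|_\infty\lesssim\|f\| .
\end{equation}

\section{The flow in the Hasimoto gauge}

\subsection{Cauchy theory}

We use the following classical result \cite{SSB,DW,McG}. If $u_0+e_3\in H^\infty$,
then \eqref{SM} has a unique solution with $u+e_3\in C^\infty([0,T_0];H^\infty)$, where
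$T_0$ depends only on $\|u_0+e_3\|_{H^3}$. Each Sobolev norm on $[0,T_0]$ is bounded in
terms of Sobolev norms of the data.

Consequently equivariance is preserved, and the solution continues as long as its
$H^3$ norm stays bounded. For two solutions, integration by parts gives
$\frac d{dt}\|u-\tilde u\|_{H^1}^2\le C(u)\|u-\tilde u\|_{H^1}^2$. By interpolation,
the solution depends continuously on the data in $H^\infty$ on compact subintervals of
its lifespan.

\subsection{The equations}

Let $u=e^{\theta R}v(t,r)$ be such a solution with $v(t,0)=e_3$. Put $Y(v)=v_3v-e_3$
and consider the tangent vectors
$$h=Y(v),\qquad q=v_r-\frac hr,\qquad w=v_t,\qquad z=D_tq,$$
where $D$ is the covariant derivative of $\Sp$. Choose a unit tangent field $e$ with
$D_re=0$, and use the frame $(e,v\wedge e)$ to identify tangent vectors with complex
numbers. Then $v\wedge$ becomes $i$, $Rv$ becomes $ih$, $D_r=\pa_r$, and
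$D_t=\pa_t+iA$ with $A$ real. Since the sphere has curvature one, $A'=-\Omega$ where
$\Omega=\Im(\bar v_rw)$. After rotating $e$ by an angle that depends only on $t$, we
have
$$A=\int_r^\infty\Omega\,dr .$$

We have $|h|^2+v_3^2=1$, $Dh=v_3\,dv$ and $dv_3=-\Re(\bar h\,dv)$. Equation \eqref{SM}
reads $w=i(D_rv_r+v_r/r-v_3h/r^2)$. Together with $D_tv_r=D_rw$, this gives
\begin{equation}\label{first}
q'+\frac{1+v_3}r\,q=-iw,\qquad w'-\frac{v_3}r\,w=z .
\end{equation}
Eliminating $w$ yields $z=i(\Delta-W)q$, that is,
\begin{equation}\label{qeq}
iq_t+\Delta q=Uq,\qquad U=W+A,\qquad W=\frac{2(1+v_3)}{r^2}+\frac{\Re(\bar hq)}r .
\end{equation}
Apply $D_t$ to $z=i(\Delta-W)q$ and use
$[D_t,\Delta]=2i\Omega\pa_r+i(\Omega'+\Omega/r)$. We obtain
\begin{equation}\label{zeq}
iz_t+\Delta z=Uz+F,\qquad F=W_tq-2i\Omega q'-i\Big(\Omega'+\frac\Omega r\Big)q .
\end{equation}

Set $n=|q|+|h|/r$. The preceding identities give
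\begin{gather*}
|q'|\le|w|+\frac{2|q|}r,\qquad |w'|\le|z|+\frac{|w|}r,\qquad
\Big|\Big(\frac hr\Big)'\Big|\le\frac{2n}r,\qquad|\Omega|\le n|w|,\\
|\Omega'|+|W_t|\lesssim|w|^2+\frac{n|w|}r+n|z| .
\end{gather*}
Hence
\begin{equation}\label{Fbd}
|F|\lesssim nf,\qquad f:=|w|^2+\frac{|w||q|}r+|q||z| .
\end{equation}
Since $u$ is smooth, $w=O(r)$ and $q,z=O(r^2)$ at the origin, and $q,z$ are $C^1$ in
time with values in $L^2$. As $U$ is real, $\|q\|$ is conserved. Integrating by parts
in \eqref{first},
\begin{equation}\label{interp}
\|w\|^2\le\|q\|\,\|z\| .
\end{equation}

\subsection{Comparison with the harmonic map}

View $\Sp$ as a subset of $\C\times\R$. Both curves $X=v$ and $X=(h,v_3)$ satisfy
$|X'-Y(X)/r|\le|q|$.

\begin{lemma}\label{ode}
Assume that $\|q\|$ is small and $v_3(\la)=0$. Let $X$ be either curve, write
$X(\la)=(\nu,0)$, and set $d=|X-(\nu\psi,Z)|$. Then
\begin{equation}\label{dist}
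d\lesssim\frac1r\int_\la^r|q|\,s\,ds\quad(r\ge\la),\qquad
d\lesssim r\int_r^\la|q|\,\frac{ds}s\quad(r\le\la).
\end{equation}
In particular $d\lesssim r\T q\lesssim\|q\|$ and $\|n\|\lesssim1$. If moreover
$|q|\le m\le1/\la$, then
\begin{equation}\label{pot}
|v_3-Z|\lesssim mr,\qquad n\lesssim\rho+m\mathbf 1_{r\ge\la},\qquad
|W-\rho^2|\lesssim m(\rho+m).
\end{equation}
\end{lemma}

\begin{proof}
For $r\ge\la$, use the stereographic coordinate $\zeta=(X_1+iX_2)/(1-X_3)$. It
satisfies $|(r\zeta)'|\le\frac12(1+|\zeta|^2)r|q|$ and $\zeta(\la)=\nu$. As long as
$|\zeta|\le2$, we get
$$\Big|\zeta-\frac{\nu\la}r\Big|\lesssim\frac1r\int_\la^r|q|\,s\,ds\lesssim\|q\|,$$
so this holds for all $r\ge\la$. For $r\le\la$, argue in the same way with
$\zeta=(X_1+iX_2)/(1+X_3)$, for which $|(\zeta/r)'|\le\frac12(1+|\zeta|^2)|q|/r$.
This proves \eqref{dist}.

Next, $|v_3-Z|\lesssim d(\psi+d)$. This is clear where $\psi\ge1/2$, and elsewhere it
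follows from $v_3^2-Z^2=\psi^2-|h|^2$. For $r\ge\la$ we have $d\lesssim mr$, and
\eqref{pot} follows. For $r\le\la$ we have $d\lesssim mr\log(\la/r)$ and
$\psi\le2r/\la$, whence $|v_3-Z|\lesssim mr$. The other two bounds then follow from
$|h|\le1$ and $\rho\sim1/r\ge m$.
\end{proof}

\subsection{Local smoothing}

For fixed $\la$, let $H=-\Delta+\rho^2$. Since $\rho^2\sim4/r^2$ at the origin, $H$ is
essentially self-adjoint on $C_c^\infty(0,\infty)$. Its domain is
$\{y\in L^2:Hy\in L^2\}$.

\begin{lemma}\label{smooth}
If $iy_t-Hy=F_1+F_2$ on a time interval starting at $t_0$, then, uniformly in $\la$
and in the interval,
$$\|\rho y\|_{L^2_tL^2}\lesssim\|y(t_0)\|+\|F_1/\rho\|_{L^2_tL^2}+\|F_2\|_{L^1_tL^2}.$$
\end{lemma}

\begin{proof}
It suffices to prove that $\rho(H-\zeta)^{-1}\rho$ is bounded on $L^2$, uniformly for
$\Im\zeta\ne0$. Indeed, Kato's theorem \cite{K} states that this implies
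$\|\rho e^{-itH}y_0\|_{L^2_tL^2}\lesssim\|y_0\|$, which handles $y(t_0)$ and $F_2$. The
term $F_1$ is handled by Plancherel's theorem in $t$, applied to $e^{-\epsilon t}y$
with $\epsilon\to0$.

Let $(H-\xi^2)y=g\in C_c^\infty(0,\infty)$ with $a=\Im\xi>0$ and $y\in L^2$. Then
$y=O(r^2)$ at the origin, and $y,y'$ decay exponentially at infinity. The function
$\phi=r^{1/2}e^{-i\xi r}y$ solves
$$-\phi''-2i\xi\phi'+\Big(\rho^2-\frac1{4r^2}\Big)\phi=r^{1/2}e^{-i\xi r}g .$$
Multiply by $2re^{-2ar}\bar\phi'$, take real parts and integrate in $dr$. With
$\mu=(1+2ar)e^{-2ar}$, this gives
$$\int\mu\Big(|\phi'|^2-\frac{|\phi|^2}{4r^2}\Big)dr
-\int(re^{-2ar}\rho^2)'|\phi|^2dr\le2\int r^{3/2}e^{-ar}|\phi'||g|\,dr .$$
Now $|\phi'|^2-\frac{|\phi|^2}{4r^2}=|\phi'-\frac\phi{2r}|^2+(\frac{|\phi|^2}{2r})'$
and $\mu'\le0$. Also $-(re^{-2ar}\rho^2)'\ge e^{-2ar}\rho^2$, because $r\rho$
decreases. Setting $B^2=\int e^{-2ar}|\phi'-\frac\phi{2r}|^2dr$, we find
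$$B^2+\|\rho y\|^2\le2B\|rg\|+\int|y||g|\,r\,dr\le(4B+\|\rho y\|)\,\|g/\rho\| .$$
Hence $\|\rho y\|\lesssim\|g/\rho\|$.
\end{proof}

\section{The trapped regime}

\subsection{Initial data}

Let $\la_0$ be small, $L_0=|\log\la_0|$ and $\beta_0=-L_0^{-2}$. Fix a smooth cutoff
$\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix also any smooth
$\varphi$ supported in $[1,2]$ with $\|\varphi\|_{C^3}\le L_0^{-1}$. With $\la=\la_0$,
put
$$q_{\rm in}=i\beta_0J\,\chi(r)\big(1-\chi(r/\la_0^2)\big)+\varphi,
\qquad\text{so that}\quad\|q_{\rm in}\|\lesssim L_0^{-1}.$$
For $|\omega|\le\pi/4$, solve the following system for the orthonormal pair $(v,e)$:
$$v_r=\frac{Y(v)}r+(\Re q_{\rm in})\,e+(\Im q_{\rm in})\,v\wedge e,\qquad
e_r=-(e\cdot v_r)\,v .$$
We start from $v(\la_0)=(1,0,0)$, and choose $e(\la_0)$ so that $h(\la_0)=e^{i\omega}$.

By Lemma~\ref{ode} and its proof, the stereographic coordinate of $v$ is a multiple of
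$r$ for $r\le\la_0^2$. Thus $e^{\theta R}v$ is smooth at the origin. For $r\ge2$ the
other stereographic coordinate equals $c/r$, with $|c|\lesssim L_0^{-1}$. We replace it
there by $c\chi(r/3)/r$, and continue $e$ by parallel transport.

This defines a smooth map $u_0$ of degree one, equal to $-e_3$ for $r\ge6$ and
continuous in $\omega$. Its field $q_0$ equals $q_{\rm in}$ on $(0,3]$ and is
$O(L_0^{-1})$ in $C^3([1,6])$. Therefore
\begin{equation}\label{data}
\|q_0\|+\|q_0\|_\infty\lesssim L_0^{-1},\qquad
\Delta q_0=i\beta_0\rho^2J+O(\la_0^{-2})\mathbf 1_{r\le2\la_0^2}\quad\text{for }r\le1 .
\end{equation}
Moreover $\|(\Delta-\rho^2)q_0\|+\|\rho q_0\|\lesssim1$. By \eqref{pot},
$\|z(0)\|=\|(\Delta-W)q_0\|\lesssim1$.

\subsection{Bootstrap assumptions and pointwise bounds}

Let $\la(t)$ be the zero of $v_3(t,\cdot)$ issued from $\la_0$. At such a zero
$v_3'=-1/\la-\Re(\bar hq)$, so $\la(t)$ is well defined and smooth as long as
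$\la|q(t,\la)|<1$. Define $\Theta$, $p$ and $\beta$ by
$$v(t,\la)=(e^{i\Theta},0),\qquad p=\la\,h(t,\la),\qquad\beta=-\la\,w(t,\la).$$
Then $|p|=\la$, $\Theta(0)=0$ and $p(0)=\la_0e^{i\omega}$. By \eqref{id} and
\eqref{first}, $\beta(0)=\beta_0$. From now on $\psi,Z,\rho,J$ are taken at the scale
$\la(t)$, and
$$L=|\log\la|,\qquad M=\la^{-3/10}.$$
We write $a\lap b$, or $a=\tilde O(b)$, if $|a|\le CL^Cb$ for an absolute constant $C$.

Until Section 7, $I$ denotes an interval $[0,t^*)$ or $[0,t^*]$ on which
\begin{gather}
\la\le2\la_0,\qquad\|z\|\le M^2,\qquad|L^2\beta+1|\le\tfrac1{10},\label{B}\\
|\arg p|\le\tfrac\pi4 .\label{cone}
\end{gather}

\begin{lemma}[Pointwise bounds]\label{point}
On $I$ we have $\|w\|\le M$, $|q|\lap M$, and
\begin{gather}
\Big|w+\frac{\beta\psi}\la\Big|\lap M^2,\qquad\Big\|\frac wr\Big\|\lap\frac1\la,
\qquad|q-i\beta J|\lap M^2r,\label{core}\\
n\lap\rho+M,\qquad|U-\rho^2|\lap M(\rho+M).\label{U}
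\end{gather}
For $r\ge\la^{1/2}$ we also have
\begin{equation}\label{out}
n^2+|U|\lap\frac{M^2}{1+r},\qquad|(Uq)'|\lap\frac{M^2}{1+r}\Big(|w|+\frac{|q|}r\Big).
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\|w\|$ is \eqref{interp}. By \eqref{first},
\begin{equation}\label{absq}
|q|'+\frac{1+v_3}r|q|\le|w|,\qquad\text{and hence}\qquad|q|\le\int_0^r|w|\,ds .
\end{equation}
For $r\le\la$ we have $1+v_3\ge1/2$, so $(r^{1/2}|q|)'\le r^{1/2}|w|$ and
$|q|\le\|w\|$. For $\la\le r\le1$ we get $|q|\le(1+L^{1/2})\|w\|$. For $r\ge1$ we have
$|q|^2\le2\int_r^\infty|q||q'|\,ds\lesssim M/r$. Thus \eqref{pot} holds with some
$m\lap M$.

Next, \eqref{first} gives $\psi\,(w/\psi)'=\tilde z$, where $\tilde z=z+(v_3-Z)w/r$ and
$\|\tilde z\|\lap M^2$. Integrate from $r=\la$. We have $\psi(r)/\psi(s)\lesssim s/r$
for $\la\le s\le r$, and $\psi(r)/\psi(s)\lesssim r/s$ for $r\le s\le\la$. Therefore
$|w+\beta\psi/\la|\lesssim r\T\tilde z$, and \eqref{hardy} gives the first two bounds in
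\eqref{core}. In the same way,
$$\frac{(r\psi q)'}{r\psi}=-iw-\frac{v_3-Z}r\,q=\frac{i\beta\psi}\la+\tilde O(M^2).$$
Integrating from $0$ gives the third bound, since $r\psi$ increases.

It remains to estimate $|A|\le\int_r^\infty n|w|\,ds$. By Cauchy--Schwarz,
$$\int_r^\infty\rho|w|\,ds\lesssim M\rho(r),\qquad\int_\la^1M|w|\,ds\lap M^2,\qquad
\int_r^\infty n|w|\,ds\lesssim\frac Mr .$$
We use the last inequality only for $r\ge1$. With \eqref{pot}, this proves \eqref{U}.

For $r\ge\la^{1/2}$ we have $\rho\le2$ and $1+v_3\lesssim|h|^2$. Hence
$|W|\lesssim n^2$ and $|U'|\lesssim n^2/r+n|w|$. For $r\ge1$ we have seen that
$n^2+|A|\lesssim M/r$. This gives the first bound in \eqref{out}. The second follows
from $|(Uq)'|\lesssim(n^2+|U|)(|w|+|q|/r)$.
\end{proof}

\subsection{Modulation equations}

\begin{lemma}\label{mod}
On $I$ we have $|\dot p-\beta|\lap\la^{2/5}$ and $|\frac d{dt}(\Theta+\arg p)|\lap M^2$.
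\end{lemma}

\begin{proof}
Let $\nu=p/\la=h(t,\la)$, and evaluate all fields at $r=\la(t)$, where $v_3=0$. The
velocity of the point $v(t,\la(t))$ is $w+\dot\la v_r$. It is tangent to the equator,
so it equals $i\dot\Theta\nu$. Hence
$$\dot\la=\Re(\bar\nu\beta)+\tilde O(\la M),\qquad
\dot\Theta=-\frac{\Im(\bar\nu\beta)}\la+\tilde O(M).$$
Since $Dh=v_3\,dv$ vanishes at this point, $\dot\nu=-iA(t,\la)\nu$.

By Lemma~\ref{ode}, the function $v_r-\nu\psi/r$ is $\tilde O(M)$ for $r\ge\la$, and
it is bounded in $L^2$. Thus $\int_\la^\infty|v_r-\nu\psi/r||w|\,dr\lap M^2$. Using
\eqref{core} and $\int_\la^\infty\psi^2\,dr/r=1$, we obtain
$$A(t,\la)=\int_\la^\infty\frac\psi r\Im(\bar\nu w)\,dr+\tilde O(M^2)
=-\frac{\Im(\bar\nu\beta)}\la+\tilde O(M^2).$$
Both claims follow, because $\dot p=(\dot\la-i\la A)\nu$ and $\frac d{dt}\arg p=-A$.
\end{proof}

By \eqref{B} and \eqref{cone}, it follows that
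\begin{equation}\label{speed}
\tfrac12L^{-2}\le-\dot\la\le2L^{-2}\quad\text{on }I .
\end{equation}
Thus $t^*$ is finite, and $\la$ decreases to a limit $\la^*\ge0$. We set
$$T=t^*+\la^*,\qquad D(t)=T-t,\qquad\ell(t)=|\log D(t)| .$$
Integrating \eqref{speed} gives
\begin{equation}\label{D}
\la\le D\lesssim\la L^2,\qquad\ell=L+O(\log L),\qquad|\beta|\lesssim\ell^{-2}.
\end{equation}

\section{Control of the radiation}

\begin{proposition}\label{energy}
If $\la_0$ is small enough, then $\|z\|\le\frac12M^2$ on $I$.
\end{proposition}

\begin{proof}
We first bound the function $f$ in \eqref{Fbd}. By \eqref{core},
$|w|^4\lap(\psi/\la)^4+M^4|w|^2$, so $\|w\|_4^4\lap\la^{-2}+M^6\lesssim\la^{-2}$. By
\eqref{absq} and Hardy's inequality, $\|q/r\|_4\lesssim\|w\|_4$. Finally
$\|qz\|\lap M^3$. Therefore
$$|F|\lap(\rho+M)f,\qquad\|f\|\lap\la^{-1}.$$

Let $\delta$ be a small absolute constant and $\la_j=(1-\delta)^j\la_0$. Let
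$I_j\subset I$ be the interval on which $\la_{j+1}\le\la\le\la_j$. By \eqref{speed},
$|I_j|\lap\la_j$. Write $\rho_j$ and $H_j$ for $\rho$ and $H$ at the scale $\la_j$. On
$I_j$, \eqref{U} gives $|U-\rho_j^2|\le C\delta\rho_j^2+C_\delta L^CM^2$. So
\eqref{zeq} takes the form $iz_t-H_jz=F_1+F_2$, with
$$|F_1|\le C\delta\rho_j^2|z|+CL^C\rho_jf,\qquad|F_2|\le C_\delta L^C(M^2|z|+Mf).$$
We apply Lemma~\ref{smooth}, and fix $\delta$ so that the first term of $F_1$ is
absorbed. This gives
$$\|\rho_jz\|_{L^2(I_j;L^2)}\lap\la_j^{-3/5}+\la_j^{1/2}\la_j^{-1}
+\la_j\big(\la_j^{-6/5}+\la_j^{-13/10}\big)\lesssim\la_j^{-3/5}.$$

Since $U$ is real, $|\frac d{dt}\|z\|^2|\le2\int|F||z|\,r\,dr\lap
\la^{-1}(\|\rho z\|+M^3)$. The variation of $\|z\|^2$ on $I_j$ is therefore
$$\lap\la_j^{-1}\big(\la_j^{1/2}\la_j^{-3/5}+\la_j\la_j^{-9/10}\big)
\lesssim\la_j^{-11/10}.$$
Summing over $j$ and recalling that $\|z(0)\|\lesssim1$, we get
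$\|z\|^2\lap\la^{-11/10}$. This is much smaller than $M^4=\la^{-6/5}$.
\end{proof}

\section{The Volterra equation}

\begin{proposition}\label{law}
For $t\le t'$ in $I$,
\begin{equation}\label{cauchy}
|\ell(t')^2\beta(t')-\ell(t)^2\beta(t)|\lesssim\ell(t)^{-1/2}.
\end{equation}
In particular, $|L^2\beta+1|\lesssim L_0^{-1/2}$ on $I$.
\end{proposition}

\begin{proof}
For $-T\le s<0$, set $q(s)=q_0$, $\la(s)=\la_0$, $\beta(s)=\beta_0$ and
$N(s)=\Delta q_0$. For $s\in I$, set $N=Uq$. Then $iq_t+\Delta q=N$ and \eqref{D} hold
on $[-T,0]\cup I$. For $\Re\sigma\ge0$ and $\sigma\neq0$, write
$$\G_\sigma y=(e^{\sigma\Delta}y)(0)
=\frac1{2\sigma}\int_0^\infty e^{-r^2/4\sigma}y\,r\,dr .$$

\step{1}{The source is almost a point mass}
Fix a time $s$ and let $r_0=\la^{1/2}$. We claim that
\begin{equation}\label{source}
\int_0^{r_0}|N-i\beta\rho^2J|\,r\,dr\lap\la^{1/10},\qquad
|N(r_0)|+\int_{r_0}^\infty(1+r)^{1/2}|N'|\,dr\lap\la^{-9/10}.
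\end{equation}
For $s<0$, this follows from \eqref{data} and the $C^3$ bound for $q_0$ on $[1,6]$.
For $s\ge0$, \eqref{core} and \eqref{U} give
$|N-i\beta\rho^2J|\lap M^2(\rho+M+r\rho^2)$, whose integral is $\tilde O(\la M^3)$. By
\eqref{out} and Cauchy--Schwarz, the second quantity is $\tilde O(M^3)$. This proves
the claim.

Let $K(s,\sigma)=\G_\sigma N(s)-i\beta(s)/\sigma$. Integrating by parts on
$[r_0,\infty)$,
$$K=\frac1{2\sigma}\Big[\int_0^{r_0}e^{-r^2/4\sigma}N\,r\,dr-2i\beta\Big]
+e^{-r_0^2/4\sigma}N(r_0)+\int_{r_0}^\infty e^{-r^2/4\sigma}N'\,dr .$$
We take this formula as the definition of $K$ when $\Re\sigma=0$. Recall that
$\int_0^\infty\rho^2J\,r\,dr=2$, and note that
$$\int_{r_0}^\infty\rho^2J\,r\,dr\lap\la,\qquad\int_0^{r_0}r^2\rho^2J\,r\,dr\lap\la^2 .$$
By \eqref{source}, the bracket is $\tilde O(\la^{1/10}+\la^2/|\sigma|)$. Hence
\begin{equation}\label{K1}
|K(s,\sigma)|\lap\la^{1/10}|\sigma|^{-1}+\la^{-9/10}\qquad\text{if }|\sigma|\ge\la^{3/2}.
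\end{equation}

Now let $|\sigma|,|\sigma'|\ge\la/2$ and $x=|1/\sigma-1/\sigma'|\lesssim1/\la$. The two
Gaussians differ by at most $\min(2,r^2x)\lesssim(r^2x)^{1/40}$. Also
$\int_0^{r_0}r^2|N|\,r\,dr\lap\la^{11/10}$. Thus
\begin{equation}\label{K2}
|K(s,\sigma)-K(s,\sigma')|\lap\la^{1/10}x+\la^{-9/10}x^{1/40}\lesssim\la^{-9/10}x^{1/40}.
\end{equation}

\step{2}{Duhamel's formula at the origin}
Fix $t\in I$. Write $D=D(t)$, $\ell=\ell(t)$, $\tau=D^{5/4}$ and
$\sigma_s=\tau+i(t-s)$. Applying $\G_\tau$ to Duhamel's formula gives
\begin{equation}\label{duh}
\G_\tau q(t)=\G_{\sigma_{-T}}q_0+\int_{-T}^t\frac{\beta(s)}{\sigma_s}\,ds
-i\int_{-T}^tK(s,\sigma_s)\,ds .
\end{equation}
We estimate the four terms in turn. Since $y^{1/2}|\log y|^2$ increases for small $y$,
\begin{equation}\label{slow}
\ell(s)^{-2}\le\ell^{-2}\,(D(s)/D)^{1/2}\qquad\text{for }-T\le s\le t .
\end{equation}

(i) By \eqref{core} and \eqref{D}, and because $\tau^{1/2}M^2\lap D^{1/40}$,
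$$\G_\tau q(t)=i\beta(t)\Big(\log\frac\tau{\la^2}+O(1)\Big)+\tilde O(D^{1/40})
=\tfrac34\,i\ell\beta(t)+O(\ell^{-2}\log\ell).$$

(ii) We have $\pa_\sigma\G_\sigma q_0=\G_\sigma\Delta q_0$. By \eqref{K1} with $s<0$,
this is $O(\ell(0)^{-2}/T)$ for $|\sigma|\ge T$. So, by \eqref{slow},
$$\G_{\sigma_{-T}}q_0=\G_{2iT}q_0+O\big(\ell(0)^{-2}D/T\big)=\G_{2iT}q_0+O(\ell^{-2}).$$

(iii) For $s\le t-D$ we have $|\sigma_s|\ge D(s)/2$, and
\begin{equation}\label{far}
\Big|\frac1{\sigma_s}-\frac1{iD(s)}\Big|\lesssim\frac D{D(s)^2}.
\end{equation}
For $t-D\le s\le t$ we have $D(s)\sim D$. With \eqref{slow}, this gives
$$\int_{-T}^{t-D}\frac{\beta(s)}{\sigma_s}\,ds
=\int_{-T}^t\frac{\beta(s)}{iD(s)}\,ds+O(\ell^{-2}).$$

(iv) For $s\le t-D$, \eqref{K2} and \eqref{far} give
$$|K(s,\sigma_s)-K(s,iD(s))|\lesssim D^{1/40}D(s)^{-19/20}\ell(s)^C,$$
whose integral in $s$ is $O(D^{1/40})$. By \eqref{K1}, the integral of
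$|K(s,\sigma_s)|$ over $[t-D,t]$ and the integral of $|K(s,iD(s))|$ over $[t-D,t^*)$
are both $\tilde O(D^{1/10})$. So the last integral in \eqref{duh} equals
$\int_{-T}^{t^*}K(s,iD(s))\,ds+O(D^{1/40})$.

Divide \eqref{duh} by $i$. We conclude that, for some $g\in\C$ independent of $t$,
\begin{equation}\label{V}
\tfrac34\ell\beta(t)+\int_{t-D}^t\frac{\beta(s)\,ds}{t-s-i\tau}
=\Gamma(t)+O(\ell^{-2}\log\ell),\qquad
\Gamma(t):=g-\int_{-T}^t\frac{\beta(s)}{T-s}\,ds .
\end{equation}

\step{3}{Integration}
The kernel in \eqref{V} and its modulus both have integral $\frac14\ell+O(1)$. In
particular $\Gamma(t)=O(\ell^{-1})$. Since $d\Gamma/d\ell=-\beta=O(\ell^{-2})$, the
function $\Gamma/\ell$ varies by $O(\ell^{-3})$ on $[t-D,t]$. Substituting
$\beta=\Gamma/\ell+\eta$ in \eqref{V}, we get
$$\tfrac34\ell\,|\eta(t)|\le\big(\tfrac14\ell+O(1)\big)\sup_{[t-D,t]}|\eta|
+O(\ell^{-2}\log\ell).$$
If $s\in[t-D,t]$ is negative, then $\beta(s)=\beta(0)$, so
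$\eta(s)=\eta(0)+O(\ell^{-3})$. Therefore, for $\la_0$ small,
$$\ell(t)^{5/2}|\eta(t)|\le\tfrac12\sup_{0\le s\le t}\ell(s)^{5/2}|\eta(s)|+C .$$
As $\eta$ is continuous, it follows that $|\eta|\lesssim\ell^{-5/2}$ on $I$. Finally,
$$\frac d{d\ell}(\ell\,\Gamma)=\Gamma-\ell\beta=-\ell\eta=O(\ell^{-3/2}),\qquad
\ell^2\beta=\ell\,\Gamma+O(\ell^{-1/2}).$$
This proves \eqref{cauchy}. The last assertion follows by taking $t=0$ in
\eqref{cauchy} and using \eqref{D} and $L_0^2\beta_0=-1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $\la_0$ small and $\varphi$ as in Section 4.1. For each $\omega\in[-\pi/4,\pi/4]$,
let $I$ be the largest interval starting at $0$ on which $u$ and $\la$ are defined and
\eqref{B}, \eqref{cone} hold. It contains $0$. By \eqref{speed} and
Propositions~\ref{energy} and~\ref{law}, the three inequalities in \eqref{B} are strict
on $I$, with room to spare.

\step{1}{Exit from the trapped regime}
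Suppose that $\la^*>0$, and allow constants in this step to depend on $\la^*$. By
Lemma~\ref{point}, $w$ is bounded in $L^2\cap L^\infty$ and $w/r$ is bounded in $L^2$.
By \eqref{absq}, $|q|\lesssim\min(r,1)$. So \eqref{dist} shows that
$|\nabla u|\lesssim n$ is bounded in $L^2\cap L^\infty$. Since
$|\nabla u_t|\lesssim|z|+|w|/r+n|w|$, the derivative $u_t$ is bounded in $H^1$. The
identity
$$\Delta u=-u\wedge u_t-|\nabla u|^2u$$
then bounds $u+e_3$ in $H^2$, and after one differentiation in $H^3$.

Hence $u$ extends beyond $t^*$. So does $\la$, since $\la\|q\|_\infty\ll1$. The
inequalities \eqref{B} persist for a short time after $t^*$. By the maximality of $I$,
we must have $|\arg p(t^*)|=\pi/4$.

\step{2}{The topological argument}
By Lemma~\ref{mod} and \eqref{B},
$$\Big|\la L^2\frac d{dt}\arg p-\sin(\arg p)\Big|\le\frac19\quad\text{on }I .$$
So whenever $p$ touches the boundary of the sector \eqref{cone}, it crosses it
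transversally and outwards. Let $S_\pm$ be the set of $\omega$ for which $\la^*>0$ and
$\arg p(t^*)=\pm\pi/4$. These two sets are disjoint, and $\pm\pi/4\in S_\pm$. They are
open in $[-\pi/4,\pi/4]$, by transversality, the strictness of \eqref{B}, and
continuous dependence on $\omega$. By connectedness, some $\omega$ belongs to neither.
By step 1, $\la^*=0$ for this $\omega$, which we now fix.

\step{3}{Blow up rate and phase}
Now $T=t^*<\infty$. Since $|\nabla u|\ge1/\la$ at $r=\la$, the solution blows up at
time $T$. By Proposition~\ref{law}, $\ell^2\beta$ tends to a limit $-c$, where
$c\in\C$ is close to $1$. Integrating $\dot p=\beta+\tilde O(\la^{2/5})$ from $T$, where
$p$ vanishes, gives
$$p(t)=c\,\frac{T-t}{|\log(T-t)|^2}\,(1+o(1)).$$
This is the stated rate, with $\kappa=|c|$. It also shows that $\arg p$ converges.
Since $M^2\lap(T-t)^{-3/5}$ is integrable in time, Lemma~\ref{mod} shows that
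$\Theta(t)$ tends to a limit $\Theta^*$.

\step{4}{Convergence of the remainder}
Regard $v$, $X_0=(e^{i\Theta}\psi,Z)$ and $\mathbf q=v_r-Y(v)/r$ as vectors in $\R^3$,
and let $\varepsilon=v-X_0$. Then
$u-e^{\Theta R}Q(\cdot/\la)=e^{\theta R}\varepsilon$. By Lemma~\ref{ode},
\begin{equation}\label{eps}
\varepsilon'=\mathbf q+\frac{Y(v)-Y(X_0)}r,\qquad
|\varepsilon'|+\frac{|\varepsilon|}r\lesssim|q|+\T q .
\end{equation}
We have $|\pa_t\mathbf q|\le|z|+|q||w|$, so $\|\pa_t\mathbf q\|\lap M^2$ is integrable
in time. Hence $\mathbf q(t,r)$ converges for almost every $r$ as $t\to T$, and
$$|q(t,r)|\le q^\sharp(r):=|q_0(r)|+\int_0^T|\pa_t\mathbf q|\,dt,\qquad q^\sharp\in L^2 .$$
By \eqref{core}, $|v_t|\lap1/r+M^2$, so $v(t,r)$ converges for every $r>0$. Also
$X_0\to-e_3$ for every $r>0$.

Thus $\varepsilon'$ and $\varepsilon/r$ converge almost everywhere. By \eqref{eps} and
\eqref{hardy}, they are dominated by $C(q^\sharp+\T q^\sharp)\in L^2$, so they converge
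in $L^2$. This means that $e^{\theta R}\varepsilon$ converges in $\dot H^1$ to some
$u^*$. Replacing $\Theta(t)$ by $\Theta^*$ changes the bubble by
$O(|\Theta(t)-\Theta^*|)$ in $\dot H^1$, and so does not affect the limit.

\step{5}{Normalization}
At $t=0$, \eqref{eps} and \eqref{data} give
$\|u_0-Q(\cdot/\la_0)\|_{\dot H^1}\lesssim L_0^{-1}$. The rescaled solution
$u(\la_0^2t,\la_0x)$ therefore starts within $O(L_0^{-1})$ of $Q$. It has all the
properties above, with $T$ replaced by $T/\la_0^2$ and $\kappa$ by $\la_0\kappa$. Since
$\la_0$ can be taken arbitrarily small, Theorem~\ref{main} is proved. \qed

\end{document}
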